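\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left[#1\right]_{\mathrm{av}}}

\begin{document}

\title{Quantum transport in an arbitrary lattice potential under a drive
with disordered amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle on a tight-binding chain with hopping $\Delta/2$ in a
uniform electric field whose amplitude is a single random number. The on-site
potential is arbitrary and need not be bounded. We derive an exact sum rule
for the eigenfunctions, integrated over the field, in which the potential does
not appear. Using it, we prove that every such chain is dynamically localized
by almost every static field. If the amplitude has a density bounded by
$\phi_*$, the probability of being found beyond distance $L$ never exceeds
$C\Delta\phi_*/L$, with $C$ an absolute constant, and the averaged transport is
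at most diffusive. For statistically homogeneous potentials the largest
possible diffusion constant is exactly $\pi\Delta^2\phi_*/2$. For an
oscillatory field with a Gaussian amplitude of large width $F_0$, we find the
largest possible ballistic coefficient of such potentials, which decays as
$(\ln F_0)/F_0$. In both cases the clean chain is extremal.
\end{abstract}

\maketitle

\section{Introduction}

A uniform electric field changes quantum transport on a lattice qualitatively.
In a clean chain, a static field turns ballistic motion into Bloch
oscillations~\cite{wannier}. A sinusoidal field rescales the velocity by a
Bessel function and can stop the particle altogether~\cite{dunlap}. The effect
of temporal noise on these phenomena has also been
analyzed~\cite{bhakuni,tiwari22}.

Tiwari, Dattagupta, Bhakuni and Sharma~\cite{source} considered a field whose
amplitude is a quenched Gaussian variable of width $F_0$. They treated the
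clean chain by a second-order cumulant expansion in Liouville space. For a
static field they obtained a random-walk propagator, with a diffusion constant
proportional to $\Delta^2/F_0$. For an oscillatory field they found ballistic
motion and observed numerically that it slows down as $F_0$ grows. Their
calculation uses the fact that the interaction-picture Hamiltonian is diagonal
in the Bloch basis, which fails for a general on-site potential.

Rigorous results for chains with a potential assume that the field dominates
at large distances. Stark localization was proved for small bounded potentials
by de Oliveira and Pigossi~\cite{oliveira}, and for all bounded potentials by
Aloisio~\cite{aloisio} and by Sun and Wang~\cite{sun}. Recent work covers
finitely many interacting particles~\cite{deroeck}, monotone
potentials~\cite{shang}, and small decaying potentials in two dimensions for
most field directions~\cite{gao}. A potential that is unbounded in both
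directions excludes absolutely continuous spectrum~\cite{simonspencer}, but
this does not imply localization. The Kunz--Souillard method~\cite{kunz} does
give localization on a deterministic background, but it uses an independent
random variable at every site.

Here we show that the one random amplitude of Ref.~\cite{source} controls
transport in \emph{every} static potential. No expansion is truncated. Let
$\phi_*$ be the supremum of the probability density of the amplitude. We
obtain three results.
\begin{enumerate}
\item For every real potential, almost every static field produces dynamical
localization, with faster than exponential decay. The fields with localization
length at least $L$ have measure at most $C\Delta/L$ [Eq.~\eqref{xi}]. The
averaged long-time propagator is at most $\pi\Delta\phi_*/(n-m)^2$
[Eq.~\eqref{Pbar}]. The mean squared displacement (MSD) is at most
$C\Delta^2\phi_*t$ for all $t\ge1/\Delta$ [Eq.~\eqref{moments}]. The constants
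do not depend on the potential.
\item For every potential, the Laplace-transformed propagator dominates that
of a random walk with jump rate $\nu=\pi\Delta^2\phi_*/2$
[Eq.~\eqref{walk}]. For homogeneous potentials the diffusion constant is
therefore at most $\nu$, and this value is attained.
\item For a strong oscillatory Gaussian field, the largest ballistic
coefficient among homogeneous potentials is asymptotic to
$\Delta^2\omega\ln(F_0/\omega)/(2\pi^{3/2}F_0)$ [Eq.~\eqref{acsharp}].
\end{enumerate}
To our knowledge, localization by a static field has not previously been
established without an assumption on the potential, and the uniform bounds are
new for bounded potentials as well. The main tool is the sum
rule~\eqref{sumrule}. It belongs to the family of spectral averaging
formulas~\cite{simonwolff,delrio}. Its proof combines a change of variables in
the spirit of Ref.~\cite{kunz} with the completeness relation of two-parameter
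eigenvalue problems~\cite{atkinson}.

Section~\ref{model} defines the model, and Sec.~\ref{prop} derives the sum
rule. Section~\ref{clean} collects the clean-chain formulas against which the
bounds are tested. Static and oscillatory fields are treated in
Secs.~\ref{static} and~\ref{ac}, and Sec.~\ref{summary} concludes. Two
technical estimates are proved in the appendices.

\section{Model Hamiltonian}\label{model}

With $a=\Delta/2>0$ and $\hat N=\sum_n n|n\rangle\langle n|$, the Hamiltonian
on $\ell^2(\mathbb Z)$ is
\begin{equation}
H=V+H_0(t),\qquad
V=-a\sum_n\bigl(|n+1\rangle\langle n|+\mathrm{h.c.}\bigr),\qquad
H_0(t)=\sum_n\epsilon_n|n\rangle\langle n|+\mathcal F(t)\hat N .
\end{equation}
The energies $\epsilon_n$ are arbitrary real numbers; Ref.~\cite{source} has
$\epsilon_n=0$. The field is $\mathcal F(t)=F$ or
$\mathcal F(t)=F\cos\omega t$. The amplitude $F$ has a bounded density $\phi$
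with supremum $\phi_*$, and $\av{\,\cdot\,}$ denotes the average over $F$. By
the Gaussian case we mean the density used in Ref.~\cite{source},
\begin{equation}\label{gauss}
\phi(F)=\phi_*e^{-F^2/4F_0^2},\qquad \phi_*=\frac{1}{2\sqrt\pi F_0},\qquad
\av{e^{iFx}}=e^{-F_0^2x^2}.
\end{equation}

We call a potential \emph{homogeneous} if it is random, independent of $F$,
and its increments $\epsilon_{n+1}-\epsilon_n$ form a stationary sequence.
Examples are the clean chain, periodic and quasiperiodic potentials with a
uniformly random origin or phase, independent energies with any common law,
and random-walk potentials. In statements about homogeneous potentials the
average also runs over $\epsilon$. The letter $C$ denotes constants that may
change from line to line and depend only on the indicated parameters. For a set
$B$ of fields, $|B|$ is its Lebesgue measure.

The evolution operator is $U(t)=e^{-i\int_0^tH_0}\,\tilde U(t)$, where
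$\tilde U$ is generated by
\begin{equation}\label{Vt}
V(t)=-a\sum_n\bigl(e^{i\theta_n(t)}|n+1\rangle\langle n|+\mathrm{h.c.}\bigr),
\qquad
\theta_n(t)=(\epsilon_{n+1}-\epsilon_n)t+\int_0^t\mathcal F(t')\,dt' .
\end{equation}
Since $\|V(t)\|\le\Delta$, the Dyson series converges. For
$\ell=|n-m|\ge e^2\Delta t$ it gives
\begin{equation}\label{cone}
|\langle n|U(t)|m\rangle|\le\sum_{k\ge\ell}\frac{(\Delta t)^k}{k!}
\le\Bigl(\frac{e\Delta t}{\ell}\Bigr)^{\ell}\le e^{-\ell}.
\end{equation}

For a static field, let $H_\Lambda$ be the restriction of $H$ to a finite
interval $\Lambda$, with eigenvalues $E_j$ and real normalized eigenvectors
$\psi_j$. We use the following standard facts~\cite{teschl,reedsimon}.
\begin{enumerate}
\item[(a)] The $E_j$ are simple and depend smoothly on the diagonal entries.
The slope $\partial_FE_j=\langle\psi_j|\hat N|\psi_j\rangle$ lies between the
end points of $\Lambda$.
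\item[(b)] If $\Lambda$ has $\ell$ sites and end points $x,y$, then
$|\psi_j(x)\psi_j(y)|=a^{\ell-1}/\prod_{k\ne j}|E_j-E_k|$. In particular,
$\psi_j$ does not vanish at the ends.
\item[(c)] Deleting one site changes the number of eigenvalues in any interval
by at most one (interlacing).
\item[(d)] Finitely supported vectors form a core for $H$. Hence
$f(H_\Lambda)\to f(H)$ strongly as $\Lambda\uparrow\mathbb Z$, for bounded
continuous $f$. The eigenvalues of $H$ are simple.
\end{enumerate}

\section{Probability Propagator}\label{prop}

The propagator and the averaged MSD are
\begin{equation}
P_{mn}(t)=|\langle n|U(t)|m\rangle|^2,\qquad
X(t)=\sum_nn^2\av{P_{0n}(t)} .
\end{equation}
In this section the field is static, and we also consider
\begin{equation}
P^*_{mn}=\sup_tP_{mn}(t),\qquad
\bar P_{mn}=\lim_{t\to\infty}\frac1t\int_0^tP_{mn}(t')\,dt' .
\end{equation}
By (d), the first of these is controlled by finite chains:
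\begin{equation}\label{Q}
P^*_{mn}\le\liminf_{\Lambda\uparrow\mathbb Z}Q_\Lambda^2,\qquad
Q_\Lambda=\sum_j|\psi_j(m)\psi_j(n)| .
\end{equation}

\subsection{An exact sum rule}

Let $m\le c<n$ be sites of $\Lambda$, and let $h\ge0$ be measurable. We claim
that, for every potential,
\begin{equation}\label{sumrule}
\int_{-\infty}^{\infty}dF\sum_j\frac{\psi_j(m)^2\psi_j(n)^2}{\psi_j(c)^2}\,
h\!\left(\frac{\psi_j(c+1)}{\psi_j(c)}\right)
=\frac{a}{n-m}\int_{-\infty}^{\infty}h(s)\,ds .
\end{equation}

The integrand is well defined for all but finitely many $F$. Indeed, if
$\psi_j(x)=0$, the subchains to the left and to the right of $x$ share an
eigenvalue. By (a), each difference of their eigenvalues is strictly monotone
in $F$.

To prove Eq.~\eqref{sumrule}, cut $\Lambda$ into
$\Lambda_-=\Lambda\cap(-\infty,c]$ and $\Lambda_+=\Lambda\cap[c+1,\infty)$. For
$s\ne0$ define
\begin{equation}
A_-=H_{\Lambda_-}-as\,|c\rangle\langle c|,\qquad
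A_+=H_{\Lambda_+}-\frac as\,|c+1\rangle\langle c+1| .
\end{equation}
Let $(\alpha_i,u_i)$ and $(\beta_k,v_k)$ be their ordered eigenvalues and
normalized eigenvectors, and put $D_{ik}(F,s)=\beta_k-\alpha_i$.

An eigenvector $\psi$ of $H_\Lambda$ with $\psi(c+1)=s\psi(c)\neq0$ restricts to
eigenvectors of $A_-$ and $A_+$ with the same eigenvalue. Conversely, suppose
$D_{ik}=0$. Since $u_i(c)v_k(c+1)\ne0$, suitable multiples of $u_i$ and $v_k$
join into such an eigenvector, unique up to sign. By (a),
\begin{equation}
\partial_FD_{ik}=\langle v_k|\hat N|v_k\rangle-\langle u_i|\hat N|u_i\rangle\ge1 ,
\end{equation}
so $D_{ik}$ has exactly one zero $F=F_{ik}(s)$, which is smooth in $s\ne0$. The
triples $(i,k,s)$ are thus in one-to-one correspondence with the pairs $(F,j)$
for which $\psi_j(c)\psi_j(c+1)\ne0$.

Let $p$ be the weight of $\psi$ on $\Lambda_-$. At $F=F_{ik}(s)$ we have
\begin{equation}
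\psi(m)^2\psi(n)^2=p(1-p)\,u_i(m)^2v_k(n)^2,\qquad
\partial_sD_{ik}=a\,u_i(c)^2+\frac{a\,v_k(c+1)^2}{s^2}=\frac{a\,\psi(c)^2}{p(1-p)} .
\end{equation}
Hence $F_{ik}$ is strictly decreasing on each of the half-lines $s>0$ and
$s<0$, with $|F_{ik}'|=\partial_sD_{ik}/\partial_FD_{ik}$. We change variables
from $F$ to $s$ on each branch. The factors $p(1-p)$ and $\psi(c)^2$ cancel,
and the left side of Eq.~\eqref{sumrule} becomes
\begin{equation}\label{changed}
a\int ds\,h(s)\sum_{i,k}
\left.\frac{u_i(m)^2v_k(n)^2}{\partial_FD_{ik}}\right|_{F=F_{ik}(s)} .
\end{equation}

It remains to evaluate the sum at fixed $s$. On
$\ell^2(\Lambda_-)\otimes\ell^2(\Lambda_+)$ write
\begin{equation}
1\otimes A_+-A_-\otimes1=M+FW,\qquad W=1\otimes\hat N-\hat N\otimes1\ge1 ,
\end{equation}
where $M$ is symmetric and independent of $F$. The vector
$w_{ik}=u_i\otimes v_k$, taken at $F=F_{ik}$, satisfies
\begin{equation}
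Mw_{ik}=-F_{ik}Ww_{ik},\qquad
\langle w_{ik}|W|w_{ik}\rangle=\partial_FD_{ik}.
\end{equation}
Two such vectors with different values of $F_{ik}$ are therefore
$W$-orthogonal. If $F_{ik}=F_{i'k'}$ for distinct pairs, simplicity of the
spectra forces both $i\ne i'$ and $k\ne k'$. Then $u_i\perp u_{i'}$ and
$v_k\perp v_{k'}$, so the two vectors are again $W$-orthogonal. The number of
vectors equals the dimension of the space, and hence
\begin{equation}
\sum_{i,k}\frac{|w_{ik}\rangle\langle w_{ik}|}{\langle w_{ik}|W|w_{ik}\rangle}=W^{-1}.
\end{equation}
The diagonal element at $|m\rangle\otimes|n\rangle$ shows that the sum in
Eq.~\eqref{changed} equals $1/(n-m)$. This proves Eq.~\eqref{sumrule}.

\subsection{Bounds on the propagator}

Put $\ell=n-m$, $r_j(c)^2=\psi_j(c)^2+\psi_j(c+1)^2$ and
$\sigma_j^2=\sum_{x=m}^n\psi_j(x)^2$. The choice $h(s)=1/(1+s^2)$ gives
\begin{equation}\label{lorentz}
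\int dF\sum_j\frac{\psi_j(m)^2\psi_j(n)^2}{r_j(c)^2}=\frac{\pi a}{\ell}.
\end{equation}
Since $\sum_jr_j(c)^2=2$, the Cauchy--Schwarz inequality bounds $Q_\Lambda^2$
by twice this integrand. Equation~\eqref{Q} and Fatou's lemma then yield
\begin{equation}\label{Pstar}
\int dF\,P^*_{mn}\le\frac{\pi\Delta}{|n-m|}.
\end{equation}

The time average obeys a stronger bound. As
$\sum_{c=m}^{n-1}r_j(c)^2\le2\sigma_j^2$, we have
$\sum_cr_j(c)^{-2}\ge\ell^2/(2\sigma_j^2)$. Summing Eq.~\eqref{lorentz} over
the $\ell$ values of $c$ gives
\begin{equation}
\int dF\,S_\Lambda\le\frac{\pi\Delta}{\ell^2},\qquad
S_\Lambda=\sum_j\frac{\psi_j(m)^2\psi_j(n)^2}{\sigma_j^2}.
\end{equation}
To pass to the infinite chain, let $f$ be real, bounded and continuous.
Completing the square for each $j$ and using (d), we get
\begin{equation}
2\langle m|f(H)|n\rangle-\sum_{x=m}^n\langle x|f(H)^2|x\rangle
\le\liminf_{\Lambda\uparrow\mathbb Z}S_\Lambda .
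\end{equation}
Choose finitely many eigenvectors $\psi$ of $H$. Let $f$ converge boundedly and
pointwise to the function that equals $\psi(m)\psi(n)$ at their eigenvalues and
vanishes elsewhere. The left side tends to at least
$\sum_\psi\psi(m)^2\psi(n)^2$. By Wiener's theorem, this sum taken over all
eigenvectors is $\bar P_{mn}$. Fatou's lemma now gives, for every potential and
all $m\ne n$,
\begin{equation}\label{Pbar}
\int dF\,\bar P_{mn}\le\frac{\pi\Delta}{(n-m)^2},\qquad
\av{\bar P_{mn}}\le\frac{\pi\Delta\phi_*}{(n-m)^2}.
\end{equation}

\section{Transport in the Clean Limit}\label{clean}

For $\epsilon_n=0$ the propagator is known exactly~\cite{dunlap}:
\begin{equation}
P_{0n}(t)=\mathcal J_n^2\bigl(\Delta|z(t)|\bigr),\qquad
\sum_nn^2P_{0n}(t)=\frac{\Delta^2}{2}|z(t)|^2,\qquad
z(t)=\int_0^te^{i\theta_0(t')}dt' ,
\end{equation}
where $\mathcal J_n$ is a Bessel function. The formulas below are elementary
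averages of this solution, and serve as benchmarks.

For a static field, $|z|=|2\sin(Ft/2)/F|$. In the Gaussian case, as
$t\to\infty$,
\begin{equation}\label{cleanX}
X(t)=\Delta^2\int dF\,\phi(F)\,\frac{1-\cos Ft}{F^2}
\sim\pi\Delta^2\phi_*t=\frac{\sqrt\pi\,\Delta^2}{2F_0}\,t .
\end{equation}
This confirms the scaling found in Ref.~\cite{source}, although the exact
coefficient is half of the one reported there. From
$\int_0^\infty\mathcal J_n^2(y)y^{-2}dy=4/[\pi(4n^2-1)]$~\cite{watson} we also
find, for $n\ne0$,
\begin{equation}\label{cleanP}
\int dF\,\bar P_{0n}
=\int_0^\pi\frac{d\vartheta}{\pi}\int dF\,
\mathcal J_n^2\Bigl(\frac{2\Delta\sin\vartheta}{F}\Bigr)
=\frac{32\Delta}{\pi^2(4n^2-1)} .
\end{equation}
The power in Eq.~\eqref{Pbar} is therefore optimal, and its constant is within
a factor $\pi^3/8<4$ of the best one. Moreover $\av{\bar P_{0n}}>0$, so the
averaged propagator is not that of a random walk. Section~\ref{sharp} shows
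that a random walk appears instead as a bound.

For the oscillatory field, $z(t)/t\to\mathcal J_0(F/\omega)$. Dominated
convergence gives
\begin{equation}\label{cleanac}
\lim_{t\to\infty}\frac{X(t)}{t^2}=\frac{\Delta^2}{2}\av{\mathcal J_0^2(F/\omega)} .
\end{equation}
Since $\mathcal J_0^2(x)=(1+\sin2x)/(\pi x)+O(x^{-2})$ as $x\to\infty$, the
Gaussian average for large $F_0/\omega$ is
\begin{equation}\label{J0}
\av{\mathcal J_0^2(F/\omega)}
=\frac{\omega}{\pi^{3/2}F_0}\Bigl(\ln\frac{F_0}{\omega}+O(1)\Bigr).
\end{equation}

\section{Transport in a Random Static Field}\label{static}

\subsection{Localization for every potential}

The sum rule allows weights that diverge when $\psi_j(c)\to0$. An eigenfunction
that is very small somewhere between $m$ and $n$ therefore rarely has weight on
both sites. Such small values are guaranteed by the following statement, proved
in Appendix~\ref{appA}.

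\medskip\noindent\textbf{Lemma.} \emph{Let $\gamma>0$, and let $I$ be an
interval of $\ell\ge8$ sites. There is a set $B(I)$ of fields, with
$|B(I)|\le C_\gamma\Delta/\ell$, such that the following holds for
$F\notin B(I)$. If a real vector $u$ on $I$ satisfies $(Hu)(x)=Eu(x)$ at the
interior sites of $I$, for any real $E$, then}
\begin{equation}
\min_{x\in I}|u(x)|\le e^{-\gamma\ell}\Bigl(\sum_{x\in I}u(x)^2\Bigr)^{1/2}.
\end{equation}

Fix $\kappa\ge1$ and set $\gamma=8\kappa+4$. As the potential is arbitrary, we
may take the initial site to be $m=0$. For $n\ge8$ choose $p$ with
$2^p\le n<2^{p+1}$, and let $I_p=\{0,\dots,2^p-1\}$. Define
\begin{equation}
g_j(c)=|\psi_j(c)|^{1/2}\,r_j(c)^{3/2}.
\end{equation}
If $F\notin B(I_p)$, each $\psi_j$ has a site $c_j\in[0,n-1]$ with
$|\psi_j(c_j)|\le e^{-\gamma n/2}\sigma_j$. Then
$g_j(c_j)\le e^{-\gamma n/4}\sigma_j^2$. Since $\sum_j\sigma_j^2=n+1$, the
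Cauchy--Schwarz inequality gives
\begin{equation}
Q_\Lambda^2\le(n+1)\,e^{-\gamma n/4}
\sum_{c=0}^{n-1}\sum_j\frac{\psi_j(0)^2\psi_j(n)^2}{g_j(c)} .
\end{equation}
The inner sum is the integrand of Eq.~\eqref{sumrule} for
$h(s)=(1+s^2)^{-3/4}$, and $\int h=\sqrt\pi\,\Gamma(\frac14)/\Gamma(\frac34)<6$.
The set $B(I_p)$ does not depend on $\Lambda$, so Fatou's lemma yields
\begin{equation}
\int_{F\notin B(I_p)}dF\,P^*_{0n}\le3\Delta(n+1)e^{-\gamma n/4}
\le3\Delta e^{-2\kappa n}.
\end{equation}
Negative $n$ follow from the reflection $n\to-n$, $F\to-F$, and $0<|n|<8$ is
covered by Eq.~\eqref{Pstar}. For an integer $L\ge1$, let $B_L$ be the union of
the exceptional sets, in both directions, over all $p\ge3$ with $2^{p+1}>L$.
Summing a geometric series, we obtain
\begin{equation}\label{key}
|B_L|\le\frac{C_\kappa\Delta}{L},\qquad
\int_{F\notin B_L}dF\,P^*_{0n}\le C_\kappa\Delta\,e^{-2\kappa|n|}
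\quad\text{for }|n|\ge L .
\end{equation}

Define the localization length $\xi_\kappa(F)$ as the supremum of the distances
$|n|$ at which $P^*_{0n}>e^{-\kappa|n|}$, or zero if there are none. Markov's
inequality applied to Eq.~\eqref{key} gives, for every potential,
\begin{equation}\label{xi}
\bigl|\{F:\xi_\kappa(F)\ge L\}\bigr|
\le|B_L|+C_\kappa\Delta\sum_{|n|\ge L}e^{-\kappa|n|}
\le\frac{C_\kappa\Delta}{L}.
\end{equation}
Thus $\xi_\kappa$ is finite for almost every $F$. Intersecting over all initial
sites and all integers $\kappa$, we conclude that for almost every $F$
\begin{equation}\label{loc}
\lim_{|n|\to\infty}\frac{1}{|n|}\ln\sup_tP_{mn}(t)=-\infty
\qquad\text{for every }m .
\end{equation}
All position moments are then bounded in time. The orbit of each $|m\rangle$ is
precompact, so $H$ has pure point spectrum by the RAGE
theorem~\cite{reedsimon}. Every eigenfunction decays faster than exponentially,
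because $\psi(m)^2\psi(n)^2\le\bar P_{mn}\le P^*_{mn}$. An exceptional set of
fields is unavoidable: the potential $\epsilon_n=-F_1n$ gives free motion at
$F=F_1$.

\subsection{Growth of the averaged moments}

Take $\kappa=1$ in Eq.~\eqref{key}, and on $B_L$ bound the total probability by
one. This gives
\begin{equation}\label{tail}
\av{\sup_t\sum_{|n|\ge L}P_{0n}(t)}\le\frac{C\Delta\phi_*}{L}.
\end{equation}
By Eq.~\eqref{cleanP}, the clean chain attains this order for a broad Gaussian.

Let $T_L(t)=\sum_{|n|\ge L}\av{P_{0n}(t)}$. For $L\ge e^2\Delta t$ we can use
Eq.~\eqref{cone} on $B_L$ instead, which gives
$T_L(t)\le C\Delta\phi_*e^{-2L}$. The moment of order $\beta>0$ equals
$\sum_{L\ge1}[L^\beta-(L-1)^\beta]\,T_L(t)$. Splitting this sum at
$L=e^2\Delta t$, we find for every potential and all $t\ge1/\Delta$
\begin{equation}\label{moments}
\sum_n|n|^\beta\av{P_{0n}(t)}\le C_\beta\,\Delta\phi_*\times
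\begin{cases}
1,&0<\beta<1,\\
\ln(1+\Delta t),&\beta=1,\\
(\Delta t)^{\beta-1},&\beta>1 .
\end{cases}
\end{equation}
In particular $X(t)\le C\Delta^2\phi_*t$. For Gaussian amplitudes, the law
$\Delta^2t/F_0$ of Ref.~\cite{source} is thus an upper bound for every chain,
up to an absolute constant.

\subsection{The largest diffusion constant}\label{sharp}

To find the best constant we work in Liouville space and eliminate the
coherences exactly, as in Zwanzig's projection method~\cite{zwanzig}. For
$\eta>0$ let $R_\eta=\eta\int_0^\infty e^{-\eta t}P(t)\,dt$, viewed as a matrix
in the site indices. It is symmetric because $H$ is real.

Start on a finite chain, and identify a real vector $f$ with a diagonal matrix.
With $\mathcal L=[H_\Lambda,\,\cdot\,]$, the Hermitian matrix
$\rho=\eta\int_0^\infty e^{-\eta t}U(t)fU(t)^\dagger dt$ satisfies
$(\eta+i\mathcal L)\rho=\eta f$. Write $\rho=\rho_0+\rho_++\rho_+^\dagger$,
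where $\rho_0=R_\eta f$ is the diagonal and $\rho_+$ is strictly lower
triangular.

Let $\mathcal L_+$ be the compression of $\mathcal L$ to the span of the
$|x\rangle\langle y|$ with $x>y$. It is a real symmetric matrix. Let
$(\nabla f)_c=f_{c+1}-f_c$, and let $\iota$ map the bond $(c,c+1)$ to
$|c+1\rangle\langle c|$. The operator $\mathcal L$ changes $x-y$ by at most
one, so it does not couple $\rho_+$ directly to $\rho_+^\dagger$. The lower
triangular and diagonal parts of the equation for $\rho$ are therefore
\begin{equation}
(\eta+i\mathcal L_+)\rho_++ia\,\iota\nabla\rho_0=0,\qquad
\eta\rho_0+2\,\mathrm{Re}\bigl(ia\nabla^T\iota^T\rho_+\bigr)=\eta f .
\end{equation}
Eliminating $\rho_+$, we get
\begin{equation}\label{memory}
R_\eta=\bigl(1+\eta^{-1}\nabla^TG\,\nabla\bigr)^{-1},\qquad
G=2a^2\,\iota^T\frac{\eta}{\eta^2+\mathcal L_+^2}\,\iota\ \ge0 .
\end{equation}

The memory kernel $G$ has a sum rule of its own. We have
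$\mathcal L_+=\mathcal L_+^0+F\mathcal W$, where $\mathcal W>0$ multiplies
$|x\rangle\langle y|$ by $x-y$. Hence
\begin{equation}
(\eta+i\mathcal L_+)^{-1}=\mathcal W^{-1/2}(Z+iF)^{-1}\mathcal W^{-1/2},\qquad
Z=\mathcal W^{-1/2}(\eta+i\mathcal L_+^0)\mathcal W^{-1/2}.
\end{equation}
The Hermitian part of $Z$ is positive definite, so $(Z+iF)^{-1}$ is analytic for
$\mathrm{Im}\,F\le0$. Deforming $[-K,K]$ into the lower semicircle shows that
$\int_{-K}^K(Z+iF)^{-1}dF\to\pi$ as $K\to\infty$. Taking Hermitian parts and
using $\mathcal W\iota=\iota$, we obtain
\begin{equation}
\int dF\,G=2\pi a^2\,\openone,\qquad\text{and so}\qquad
\av{G}\le\nu\,\openone,\quad\nu=\frac{\pi\Delta^2\phi_*}{2}.
\end{equation}

For a real positive definite matrix $A$, one has
$\langle f,A^{-1}f\rangle=\sup_g(2\langle f,g\rangle-\langle g,Ag\rangle)$. We
apply this to Eq.~\eqref{memory} with a trial vector $g$ independent of $F$, as
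in the arithmetic-mean bound on an effective conductivity. Averaging gives
\begin{equation}
\langle f,\av{R_\eta}f\rangle\ge
2\langle f,g\rangle-\|g\|^2-\frac\nu\eta\|\nabla g\|^2 .
\end{equation}
For finitely supported $f$ and $g$ this passes to $\Lambda\uparrow\mathbb Z$, by
(d) and dominated convergence. Maximizing over $g$, we find for every potential
\begin{equation}\label{walk}
\av{R_\eta}\ \ge\ \eta\bigl(\eta+\nu\nabla^T\nabla\bigr)^{-1}
\end{equation}
as quadratic forms on $\ell^2(\mathbb Z)$. The right side is $R_\eta$ for a
classical walker that jumps to each neighbor at rate $\nu$.

For a homogeneous potential, $\av{R_\eta}$ is translation invariant. In Fourier
space Eq.~\eqref{walk} then reads
\begin{equation}
\sum_n\av{(R_\eta)_{0n}}(1-\cos qn)\le
\frac{4\nu\sin^2(q/2)}{\eta+4\nu\sin^2(q/2)} .
\end{equation}
We divide by $q^2/2$ and let $q\to0$. By Fatou's lemma,
\begin{equation}\label{D}
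\eta^2\int_0^\infty e^{-\eta t}X(t)\,dt\le2\nu\qquad\text{for every }\eta>0 .
\end{equation}
In particular, $X(t)\sim2Dt$ implies $D\le\nu$. In the Gaussian case this is
\begin{equation}
D\le\frac{\sqrt\pi\,\Delta^2}{4F_0},
\end{equation}
and Eq.~\eqref{cleanX} shows that the clean chain gives equality.

\section{Transport in a Random Oscillatory Field}\label{ac}

We now take $\mathcal F(t)=F\cos\omega t$, with the Gaussian
amplitude~\eqref{gauss} and any homogeneous potential. Let $T=2\pi/\omega$.

We first reduce the problem to one period. The displacement operator
$Y(t)=U(t)^\dagger\hat NU(t)-\hat N$ satisfies $\|Y(t)\|\le\Delta t$, because
$\|[V,\hat N]\|=\Delta$. Also $X(t)=\av{\|Y(t)|0\rangle\|^2}$. With $U=U(T)$ and
$0\le\tau<T$,
\begin{equation}
Y(kT+\tau)=\sum_{j=0}^{k-1}U^{-j}Y(T)U^j+U^{-k}Y(\tau)U^k .
\end{equation}
A lattice translation shifts the increments of $\epsilon$ and adds a multiple of
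the identity to $H(t)$. The latter does not change the moduli of the matrix
elements of $Y(T)U^j$. By stationarity, the elements $(n,0)$ and $(0,-n)$ of this
operator thus have the same mean square. Summing over $n$ gives
\begin{equation}
\av{\|Y(T)U^j|0\rangle\|^2}=\av{\|U^{-j}Y(T)|0\rangle\|^2}=X(T).
\end{equation}
The triangle inequality now yields
\begin{equation}\label{period}
\sqrt{X(t)}\le\frac tT\sqrt{X(T)}+\Delta T .
\end{equation}

Next we expand $\hat N\tilde U(T)|0\rangle$ in the Dyson series of
Eq.~\eqref{Vt}. The first-order term has two components, one for each bond at
the origin. Averaging over $F$ alone, with $\delta=\epsilon_{n+1}-\epsilon_n$,
we have
\begin{equation}
\av{\Bigl|\int_0^Te^{i\theta_n(t)}dt\Bigr|^2}
=\int_0^T\!\!\int_0^Tdt\,dt'\,e^{i\delta(t-t')}
e^{-(F_0/\omega)^2(\sin\omega t-\sin\omega t')^2}
\le T^2\av{\mathcal J_0^2(F/\omega)} .
\end{equation}
The inequality holds because the Gaussian factor is positive, so the integral
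is largest at $\delta=0$. The first-order term therefore has mean square norm
at most $\frac12\Delta^2T^2\av{\mathcal J_0^2(F/\omega)}$.

The term of order $k\ge2$ is a sum over $2^k$ paths. Each has weight $a^k$ and
ends within distance $k$ of the origin. By Appendix~\ref{appB}, the integral
over the two earliest times is bounded by
\begin{equation}
b(F)=C\omega^{-2}(1+|F|/\omega)^{-5/9},
\end{equation}
whatever the potential. The remaining times range over a volume
$T^{k-2}/(k-2)!$. All higher orders together have norm at most
\begin{equation}
b(F)\sum_{k\ge2}\frac{k\,\Delta^kT^{k-2}}{(k-2)!}
=b(F)\,\Delta^2(2+\Delta T)e^{\Delta T}.
\end{equation}
Since $b^2$ decays as $|F|^{-10/9}$, it is integrable, and
$\av{b^2}\le C\phi_*\omega^{-3}$. Combining these estimates with
Eq.~\eqref{period}, we obtain
\begin{equation}
\limsup_{t\to\infty}\frac{X(t)}{t^2}\le\frac{\Delta^2}{2}
\left(\av{\mathcal J_0^2(F/\omega)}^{1/2}
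+C_{\Delta/\omega}\sqrt{\frac{\omega}{F_0}}\right)^2 .
\end{equation}
By Eq.~\eqref{J0} the first term dominates at large $F_0$, and by
Eq.~\eqref{cleanac} the clean chain attains it. Hence, as $F_0\to\infty$ at
fixed $\Delta$ and $\omega$,
\begin{equation}\label{acsharp}
\sup_{\epsilon\ \mathrm{homogeneous}}\ \limsup_{t\to\infty}\frac{X(t)}{t^2}
=\frac{\Delta^2\omega}{2\pi^{3/2}F_0}
\left(\ln\frac{F_0}{\omega}+O\Bigl(\sqrt{\ln(F_0/\omega)}\Bigr)\right).
\end{equation}
The supremum includes potentials that depend on $F_0$ and potentials tuned to
resonance with the drive.

\section{Summary and Conclusion}\label{summary}

We have shown that a disordered field amplitude suppresses transport without
any need for translation invariance or exact solvability. For a static field,
a sum rule independent of the potential leads to localization of every
nearest-neighbor chain with uniform hopping, at almost every amplitude. The
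averaged MSD can still grow, because a set of fields of measure of order
$\Delta/L$ can let the particle travel a distance $L$. No potential makes this
set larger by more than a constant factor, so the growth is at most linear in
time. Among homogeneous potentials with Gaussian amplitudes, the clean chain
has the largest diffusion constant in a static field. It also has,
asymptotically, the largest ballistic coefficient in a strong oscillatory
field.

Equations~\eqref{Pbar}, \eqref{xi}--\eqref{moments} and \eqref{walk} hold for
each potential and each initial site. The sharp constants in Eqs.~\eqref{D}
and~\eqref{acsharp} use homogeneity, and Eq.~\eqref{D} is a statement about the
Laplace transform. We have not determined whether $X(t)\le2\nu t$ holds at each
time for homogeneous potentials.

\appendix

\section{Small values of solutions}\label{appA}

We prove the Lemma of Sec.~\ref{static}. Label the sites of $I$ by
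$1,\dots,\ell$, and let $J=\{2,\dots,\ell-1\}$. Put
\begin{equation}
R=2^{16}a\,e^{27+30\gamma},\qquad\delta_k=R\,(k/\ell)^5 ,
\end{equation}
where $k$ runs over the values $1,2,4,\dots$ with $4k\le\ell$.

\subsection{Eigenvalues rarely cluster}

Suppose that some closed energy interval $S$ of length $\delta_k$ contains at
least $4k$ eigenvalues of $H_J$. Consider the initial segments of $J$ whose
length is a multiple of $k$. By (c), the longest one has more than $3k$
eigenvalues in $S$. Let $J_-$ be the shortest one with at least $k$ eigenvalues
in $S$. By minimality and (c) it has at most $2k-1$, so at least $2k+1$ sites
of $J$ lie beyond it. Delete the next $k$ sites and call the remainder $J_+$.
By (c) again, $H_{J_+}$ has at least $4k-k-(2k-1)>k$ eigenvalues in $S$.

Thus at least $k^2$ pairs, each made of an eigenvalue of $H_{J_-}$ and one of
$H_{J_+}$, differ by at most $\delta_k$. This condition no longer refers to the
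position of $S$.

For fixed $J_\pm$ there are at most $\ell^2/4$ pairs. By (a), the difference
within each pair has slope at least $k$ in $F$. It therefore lies in
$[-\delta_k,\delta_k]$ on a set of measure at most $2\delta_k/k$. By Markov's
inequality, the fields with at least $k^2$ close pairs have measure at most
$\delta_k\ell^2/(2k^3)$.

Let $B(I)$ be the union of these sets over $k$ and over the at most $\ell/k$
choices of $J_-$. Then
\begin{equation}
|B(I)|\le\sum_k\frac{\delta_k\ell^3}{2k^4}=\frac{R}{2\ell^2}\sum_kk\le\frac{R}{4\ell}.
\end{equation}
For $F\notin B(I)$, no interval of length $\delta_k$ contains $4k$ eigenvalues
of $H_J$.

\subsection{A product formula}

Let $F\notin B(I)$. Normalize $u$ on $I$ and put $\mu=\min_I|u|$. We may assume
$\mu>0$. Change the diagonal entries of $H_I$ at sites $1$ and $\ell$ so that the
new matrix $H'$ satisfies $H'u=Eu$. Let $d_1\le\dots\le d_{\ell-1}$ be the
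distances from $E$ to the other eigenvalues of $H'$. By (b),
\begin{equation}\label{product}
\mu^2\le|u(1)u(\ell)|=\prod_{i=1}^{\ell-1}\frac{a}{d_i}.
\end{equation}

We first bound $d_1$. Let $v$ be another normalized eigenvector of $H'$, with
eigenvalue $E'$. Summing the two eigenvalue equations up to site $c$ gives the
Wronskian identity
\begin{equation}
a\,|u(c)v(c+1)-u(c+1)v(c)|=|E-E'|\,\Bigl|\sum_{x\le c}u(x)v(x)\Bigr|\le|E-E'| .
\end{equation}
The ratio $w=v/u$ thus changes by at most $|E-E'|/(a\mu^2)$ across each bond.
Since $\sum u^2w=0$ and $\sum u^2w^2=1$, we have $\max w-\min w\ge1$. It follows
that
\begin{equation}\label{d1}
d_1\ge a\mu^2/\ell .
\end{equation}

For $5\le i\le\ell-1$, choose $k$ with $4k<i\le8k$. The interval
$[E-d_i,E+d_i]$ contains at least $i+1\ge4k+2$ eigenvalues of $H'$. By (c) it
contains at least $4k$ eigenvalues of $H_J$. Hence $2d_i>\delta_k$, and
\begin{equation}\label{di}
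d_i\ge2^{-16}R\,(i/\ell)^5 .
\end{equation}

In Eq.~\eqref{product} we use Eq.~\eqref{d1} for $i\le4$ and Eq.~\eqref{di} for
the other factors. With
$\prod_{i=5}^{\ell-1}(\ell/i)\le\ell^\ell/\ell!\le e^\ell$ and
$\ell-5\ge\ell/3$, we obtain
\begin{equation}
\mu^{10}\le\ell^4e^{5\ell}\Bigl(\frac{2^{16}a}{R}\Bigr)^{\ell-5}
\le e^{9\ell-(27+30\gamma)\ell/3}=e^{-10\gamma\ell}.
\end{equation}
This proves the Lemma.

\section{A double oscillatory integral}\label{appB}

For $i=1,2$, let $\chi_i(s)=\pm x\sin s+f_is$, where $x=|F|/\omega$ and the signs
and the real numbers $f_i$ are arbitrary. We show that, for $0\le\tau\le2\pi$,
\begin{equation}\label{double}
\Bigl|\int_0^\tau ds\,e^{i\chi_1(s)}\int_0^sds'\,e^{i\chi_2(s')}\Bigr|
\le C(1+x)^{-5/9}.
\end{equation}
We may assume $x\ge1$. Van der Corput's lemma~\cite{stein} states that
$|\int e^{i\chi}|\le C_k\lambda^{-1/k}$ over any interval on which
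$|\chi^{(k)}|\ge\lambda$, provided that $k\ge2$, or that $k=1$ and $\chi'$ is
monotone.

The range $[0,2\pi]$ splits into five intervals, on each of which either
$|\chi_1''|$ or $|\chi_1'''|$ is at least $x/\sqrt2$. The integral of
$e^{i\chi_1}$ over any subinterval is therefore at most $Cx^{-1/3}$.

Let $S=\{s'\in[0,2\pi]:|\chi_2'(s')|\le\lambda\}$. On $S$, $\cos s'$ lies in an
interval of length $2\lambda/x$, so $|S|\le C(\lambda/x)^{1/2}$. Integrating over
$s$ first, the contribution of $s'\in S$ is at most
$Cx^{-1/3}(\lambda/x)^{1/2}$. The complement of $S$ splits into at most four
intervals on which $\chi_2'$ is monotone. Integrating over $s'$ first, its
contribution is at most $C/\lambda$. The choice $\lambda=x^{5/9}$ makes both
contributions $O(x^{-5/9})$, which proves Eq.~\eqref{double}. Substituting
$s=\omega t$ gives the bound $b(F)$ used in Sec.~\ref{ac}.

\begin{thebibliography}{99}

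\bibitem{wannier} G. H. Wannier, Phys. Rev. \textbf{117}, 432 (1960).

\bibitem{dunlap} D. H. Dunlap and V. M. Kenkre, Phys. Rev. B \textbf{34}, 3625
(1986).

\bibitem{bhakuni} D. S. Bhakuni, S. Dattagupta, and A. Sharma, Phys. Rev. B
\textbf{99}, 155149 (2019).

\bibitem{tiwari22} V. Tiwari, D. S. Bhakuni, and A. Sharma, Phys. Rev. B
\textbf{105}, 165114 (2022).

\bibitem{source} V. Tiwari, S. Dattagupta, D. S. Bhakuni, and A. Sharma,
\emph{Quantum transport under oscillatory drive with disordered amplitude},
arXiv:2408.12653.

\bibitem{oliveira} C. R. de Oliveira and M. Pigossi, Math. Z. \textbf{291},
1525 (2019).

\bibitem{aloisio} M. Aloisio, \emph{Dynamical localization and eigenvalue
asymptotics: long-range hopping lattice operators with electric field},
arXiv:2501.02692.

\bibitem{sun} Y. Sun and C. Wang, \emph{Stark localization of Jacobi operator
with applications to quantum spin models}, Lett. Math. Phys. \textbf{115}
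(2025), doi:10.1007/s11005-025-02020-0.

\bibitem{deroeck} W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch,
\emph{Stark localization of interacting particles}, arXiv:2602.23352.

\bibitem{shang} C. Shang, D. Kim, and T. Kuwahara, \emph{Dipole constraints on
dynamical locality in Stark fermion chains}, arXiv:2612.05813.

\bibitem{gao} M. Gao, S. Li, and Y. Sun, \emph{How the angle of static field
affects the spectrum of lattice Schr\"odinger operator on $\mathbb Z^2$},
arXiv:2607.17720.

\bibitem{simonspencer} B. Simon and T. Spencer, Commun. Math. Phys.
\textbf{125}, 113 (1989).

\bibitem{kunz} H. Kunz and B. Souillard, Commun. Math. Phys. \textbf{78}, 201
(1980); F. Delyon, H. Kunz, and B. Souillard, J. Phys. A \textbf{16}, 25
(1983).

\bibitem{simonwolff} B. Simon and T. Wolff, Commun. Pure Appl. Math.
\textbf{39}, 75 (1986).

\bibitem{delrio} R. del Rio, C. Martinez, and H. Schulz-Baldes, \emph{Spectral
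averaging techniques for Jacobi matrices}, arXiv:0802.2913.

\bibitem{atkinson} F. V. Atkinson, \emph{Multiparameter Eigenvalue Problems},
Vol.~I (Academic Press, New York, 1972).

\bibitem{teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices} (American Mathematical Society, Providence, 2000).

\bibitem{reedsimon} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics}, Vols.~I and III (Academic Press, New York, 1972 and 1979).

\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, Cambridge, 1944), Sec.~13.41.

\bibitem{zwanzig} R. Zwanzig, J. Chem. Phys. \textbf{33}, 1338 (1960).

\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University
Press, Princeton, 1993), Chap.~VIII, Proposition~2.

\end{thebibliography}

\end{document}
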